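\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dl}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cato}{\texorpdfstring{$\mathrm{CAT}(0)$}{CAT(0)}}
\newcommand{\catk}{\texorpdfstring{$\mathrm{CAT}(\kappa)$}{CAT(kappa)}}
\DeclareMathOperator{\diam}{\mathsf{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the trapezoid comparison inequality]
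{A short proof of the trapezoid comparison inequality in metric spaces with curvature bounded above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"otz's trapezoid comparison inequality bounds a transformed difference of the diagonals and legs of a quadrilateral in a CAT(0) space by its value on a planar symmetric trapezoid.
We prove it, in its full algebraic form, from two elementary facts: a comparison lemma for two pairs of numbers, and midpoint concavity.
No integral representation of the transformation is needed.
We also give a short proof of the extension to CAT($\kappa$) spaces with $\kappa>0$, by applying Ptolemy's inequality on the sphere before and after replacing two of the points by their antipodes.
This strengthens the result: the size restriction and the optimal constant depend only on the mean length of the two diagonals.
\end{abstract}

\maketitle

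\section{Introduction}\label{sec:intro}

\subsection{Reshetnyak, Ptolemy, and symmetric trapezoids}

The six distances between four points $y,z,q,p$ of a metric space fall into three pairs,
\begin{equation}\label{eq:six}
  a=\ol yq,\quad e=\ol zp;\qquad b=\ol yp,\quad c=\ol zq;\qquad u=\ol yz,\quad v=\ol pq,
\end{equation}
called the \emph{diagonals}, the \emph{legs}, and the \emph{bases}.
In the Euclidean plane, and in every \cato{} space, they satisfy Reshetnyak's inequality \cite{reshetnyak}, \cite[Proposition~2.4]{sturm} and Ptolemy's inequality \cite{fls}:
\begin{align}
  a^2+e^2-b^2-c^2&\leq 2uv, \tag{R}\label{eq:R}\\
  ae-bc&\leq uv. \tag{P}\label{eq:P}
\end{align}
Together they give $(a+e)^2\leq(b+c)^2+4uv$.
So the legs and bases impose two upper bounds on the diagonals, one on their sum and one on the sum of their squares.
The diagonals of a symmetric trapezoid attain both bounds.
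When the legs are unequal, both bounds are still attained by a single pair of numbers, namely the two legs increased by a common amount.
Our proof compares the diagonals with this pair first, and equalizes the legs afterwards.

\subsection{Main result}

Let $\cS$ be the class of nondecreasing convex functions $\tau\colon[0,\infty)\to\R$ with concave derivative, and let
\[
  \Q_\tau(y,z;q,p):=\tau(a)+\tau(e)-\tau(b)-\tau(c),\qquad s:=\tfrac12(b+c).
\]
The following theorem is due to Sch\"otz \cite[Theorem~1.1]{trapezoid}.

\begin{theorem}[Trapezoid comparison inequality]\label{thm:main}
Let $y,z,q,p$ be points of a \cato{} space.
Up to isometry, the Euclidean plane contains exactly one, possibly degenerate, symmetric trapezoid $\bar y,\bar z,\bar q,\bar p$ with bases $u,v$ and with both legs equal to $s$.
For all $\tau\in\cS$,
\begin{equation}\tag{T}\label{eq:T}
  \Q_\tau(y,z;q,p)\leq\Q_\tau(\bar y,\bar z;\bar q,\bar p)=2\tau\bigl(\sqrt{s^2+uv}\bigr)-2\tau(s).
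\end{equation}
\end{theorem}

The purpose of this paper is a simpler proof.
It is given in Section~\ref{sec:proof}, takes less than a page, and uses nothing about $\tau$ beyond the monotonicity of $\tau'(x)$ and of $\tau'(x)/x$, the sign of $\tau'$, and one application of its concavity.

\subsection{Scope and sharpness}

Nothing is lost in generality.
We prove the algebraic form \cite[Theorem~3.1]{trapezoid}, in which the distances are replaced by arbitrary nonnegative numbers (Theorem~\ref{thm:algebraic}), and the equality case can be read off the proof (Proposition~\ref{prop:equality}).
No result of \cite{trapezoid} is used.
The only outside inputs to Theorem~\ref{thm:main} are \eqref{eq:R} and \eqref{eq:P}, as in the original proof.
That the class $\cS$ is maximal is a separate result \cite[Theorem~3.7]{trapezoid}, which we do not revisit.

\subsection{Background}

Upper bounds for $\Q_\tau$ are used in the statistical theory of Fr\'echet means.
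They were obtained for $\tau(x)=x^\alpha$, $1\leq\alpha\leq2$, in \cite{schoetz19} and for all of $\cS$ in \cite{quadruple}; inequality \eqref{eq:T} sharpens them and has been applied in \cite{weighted}.

The only earlier proof of \eqref{eq:T} that we know of is that of \cite{trapezoid}.
It writes $\tau$ as a mixture of Huber functions, using a representation due to Pinelis \cite{pinelis}.
This leads to an inequality between three piecewise quadratic functions with five parameters, which is settled by a case analysis and checked in Lean.
We replace all of these steps by Lemma~\ref{lem:pairs}.

Two ingredients of our argument have earlier sources.
The shift of the legs, followed by midpoint concavity, appears in \cite[Lemma~B.1]{trapezoid}, where it treats the special case in which \eqref{eq:R} and \eqref{eq:P} are both equalities.
What we add is the reduction of the general case to that one.
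Furthermore, each of the two cases of Lemma~\ref{lem:pairs} is a two-term instance of the weak majorization inequality of Tomi\'c and Weyl \cite{moa}, one in the variable $x$ and one in the variable $x^2$.
Majorization in the variable $x$ is mentioned in \cite{quadruple} as a way to prove a related inequality for some configurations.

\subsection{Extension to positive curvature bounds}

Put $C_x:=x/\sin x$ for $0<x<\pi$ and $C_0:=1$.
This is an increasing function of $x$, because $\sin$ is strictly concave on $[0,\pi]$.

\begin{theorem}\label{thm:positive}
Let $y,z,q,p$ be points of a \catk{} space with $\kappa>0$.
Assume
\begin{equation}\label{eq:rho}
  \rho:=\sqrt\kappa\,\frac{a+e}{2}<\pi\qquad\text{and}\qquad C\geq C_\rho.
\end{equation}
Then, for all $\tau\in\cS$,
\begin{equation}\tag{T$_+$}\label{eq:TC}
  \Q_\tau(y,z;q,p)\leq2\tau\bigl(\sqrt{s^2+Cuv}\bigr)-2\tau(s).
\end{equation}
The right-hand side is the value of $\Q_\tau$ on any planar symmetric trapezoid with legs $s$ whose bases have product $Cuv$.
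\end{theorem}

As in \cite{trapezoid}, it follows from versions of \eqref{eq:R} and \eqref{eq:P} with a constant.

\begin{theorem}\label{thm:inputs}
Under the assumptions of Theorem~\ref{thm:positive},
\begin{align}
  a^2+e^2-b^2-c^2&\leq2Cuv, \tag{R$_+$}\label{eq:RC}\\
  ae-bc&\leq Cuv. \tag{P$_+$}\label{eq:PC}
\end{align}
\end{theorem}

\begin{remark}
Theorems 1.2, 1.4 and 1.5 of \cite{trapezoid} give these three inequalities with $C=C_R$, under the assumption $R:=\sqrt\kappa\diam([y,z]\cup[p,q])<\pi$, where the brackets denote geodesic segments.
Since $\rho\leq R$, they are contained in the theorems above.
The constant $C_\rho$ is optimal for every $\rho\in(0,\pi)$; see Remark~\ref{rem:sharp}.
\end{remark}

In \cite[Appendix~A]{trapezoid}, inequality \eqref{eq:RC} is obtained by a first variation in tangent cones, and \eqref{eq:PC} by a separate argument involving Euclidean cones, estimates of mixed derivatives, and a subdivision of the two bases.
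Independently, Boukhateb, Brunel and Stromme \cite[Proposition~3.3]{bbs} used the Euclidean cone to prove \eqref{eq:RC} with a larger constant on balls of radius less than $\pi/(2\sqrt\kappa)$.
We obtain \eqref{eq:RC} and \eqref{eq:PC} at once from the triangle inequality and a single comparison quadrilateral on the sphere.

\subsection{Consequences}

\emph{The diameter of the four points suffices.}
If $D:=\sqrt\kappa\diam\{y,z,q,p\}<\pi$, then \eqref{eq:rho} holds with $C=C_D$ for every labeling of the points.
This includes quadruples whose two base segments contain points at distance $\pi/\sqrt\kappa$, which are excluded in \cite[Remark~A.2]{trapezoid}.

\emph{A bound that retains both legs.}
In a \cato{} space, the intermediate step \eqref{eq:step1} of the proof gives
\[
  \Q_\tau(y,z;q,p)\leq\tau(b+\ell)-\tau(b)+\tau(c+\ell)-\tau(c),\qquad \ell:=\sqrt{s^2+uv}-s,
\]
for all $\tau\in\cS$. By \eqref{eq:step2}, this is at least as strong as \eqref{eq:T}.

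\subsection{Organization}

Section~\ref{sec:setting} collects notation and the properties of $\cS$ that we need.
Section~\ref{sec:master} states the algebraic theorem and deduces Theorems~\ref{thm:main} and~\ref{thm:positive}, and Section~\ref{sec:proof} proves it.
Appendix~\ref{app:catk}, which is not needed for \cato{} spaces, proves Theorem~\ref{thm:inputs}.
Appendix~\ref{app:equality} treats equality.

\section{Setting}\label{sec:setting}

\subsection{Notation}

The distance between two points $y,z$ is $\ol yz$, and the Euclidean norm is $\norm{\cdot}$.
For \catk{} spaces we follow \cite[Chapter~II.1]{bh}.
By a \emph{symmetric trapezoid} with bases $u,v\geq0$ we mean a planar quadruple congruent to
\begin{equation}\label{eq:coordinates}
  \bar y=(-\tfrac u2,0),\qquad\bar z=(\tfrac u2,0),\qquad\bar q=(\tfrac v2,\eta),\qquad\bar p=(-\tfrac v2,\eta)
\end{equation}
for some height $\eta\geq0$.

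\subsection{The function class}

\begin{definition}
A function $\tau\colon[0,\infty)\to\R$ belongs to $\cS$ if it is nondecreasing and convex, and has a concave derivative $\tau'$ on $(0,\infty)$.
We set $\tau'(0):=\tau'(0+)$.
\end{definition}

Let $\tau\in\cS$.
Then $\tau'$ is nonnegative, nondecreasing, concave and continuous on $[0,\infty)$.
Since $\tau(0)\leq\tau(x)\leq(1-x)\tau(0)+x\tau(1)$ for $0\leq x\leq1$, the function $\tau$ is continuous at $0$, so all its increments are integrals of $\tau'$.
Concavity and $\tau'(0)\geq0$ give $\tau'(x_1)\geq(x_1/x_2)\tau'(x_2)$ for $0<x_1<x_2$, that is,
\begin{equation}\label{eq:ratio}
  x\mapsto\tau'(x)/x\quad\text{is nonincreasing on }(0,\infty).
\end{equation}
In particular, $\tau'$ vanishes identically if it vanishes at some $x>0$. Hence every nonconstant $\tau\in\cS$ is strictly increasing.

\section{The main result}\label{sec:master}

\subsection{Algebraic form}

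We write $w$ for the number that plays the role of the product of the bases.

\begin{theorem}[Algebraic form]\label{thm:algebraic}
For $a,e,b,c,w\geq0$ put $s:=\frac12(b+c)$ and $t:=\sqrt{s^2+w}$.
The two conditions
\begin{align}
  a^2+e^2&\leq b^2+c^2+2w, \tag{r}\label{eq:r}\\
  a+e&\leq2t \tag{p$^*$}\label{eq:pstar}
\end{align}
are necessary and sufficient for
\begin{equation}\tag{t}\label{eq:t}
  \tau(a)+\tau(e)-\tau(b)-\tau(c)\leq2\tau(t)-2\tau(s)
\end{equation}
to hold for all $\tau\in\cS$.
\end{theorem}

\begin{remark}\label{rem:ptolemy}
If \eqref{eq:r} holds and $ae\leq bc+w$, then $(a+e)^2\leq(b+c)^2+4w=4t^2$, so \eqref{eq:pstar} holds too.
\end{remark}

\begin{proposition}[Equality; cf.\ {\cite[Proposition~3.3]{trapezoid}}]\label{prop:equality}
Assume \eqref{eq:r}, \eqref{eq:pstar} and $w>0$.
If $b=c$ and $a=e=t$, then \eqref{eq:t} is an equality for all $\tau\in\cS$.
Conversely, equality for one $\tau\in\cS$ with strictly concave derivative implies $b=c$ and $a=e=t$.
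\end{proposition}

\subsection{Geometric form}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The trapezoid \eqref{eq:coordinates} has squared legs $\eta^2+\frac14(u-v)^2$ and squared diagonals $\eta^2+\frac14(u+v)^2$.
The triangle inequality gives $\abs{u-v}\leq b+c=2s$, so exactly one height $\eta\geq0$ makes the legs equal to $s$.
Both diagonals then equal $\sqrt{s^2+uv}$, which is the identity in \eqref{eq:T}.
By \eqref{eq:R}, \eqref{eq:P} and Remark~\ref{rem:ptolemy}, Theorem~\ref{thm:algebraic} applies with $w=uv$ and gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Theorem~\ref{thm:inputs} and Remark~\ref{rem:ptolemy}, Theorem~\ref{thm:algebraic} applies with $w=Cuv$ and gives \eqref{eq:TC}.
As just computed, a symmetric trapezoid with legs $s$ whose bases have product $w$ has diagonals $\sqrt{s^2+w}$.
The rectangle with sides $s$ and $\sqrt w$ is one such trapezoid.
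\end{proof}

\section{Proof of Theorem~\ref{thm:algebraic}}\label{sec:proof}

\begin{lemma}[Two pairs]\label{lem:pairs}
Let $\tau\in\cS$, and let $a,e,A,E\geq0$ satisfy
\[
  a+e\leq A+E\qquad\text{and}\qquad a^2+e^2\leq A^2+E^2.
\]
Then $\tau(a)+\tau(e)\leq\tau(A)+\tau(E)$.
\end{lemma}

\begin{proof}
We may assume $e\leq a$ and $E\leq A$.

If $a\leq A$, then $\tau'\geq\tau'(e)\geq0$ on $[a,A]$.
Convexity and the first hypothesis give
\[
  \tau(e)-\tau(E)\leq\tau'(e)(e-E)\leq\tau'(e)(A-a)\leq\tau(A)-\tau(a).
\]

If $a>A$, then $e<E\leq A<a$ by the first hypothesis.
Put $\lambda:=\tau'(A)/A\geq0$.
By \eqref{eq:ratio}, we have $\tau'(x)\leq\lambda x$ on $[A,a]$ and $\tau'(x)\geq\lambda x$ on $[e,E]$.
Integration and the second hypothesis give
\begin{equation}\label{eq:outer}
  \tau(a)-\tau(A)\leq\tfrac\lambda2(a^2-A^2)\leq\tfrac\lambda2(E^2-e^2)\leq\tau(E)-\tau(e).\qedhere
\end{equation}
\end{proof}

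\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
For necessity, take $\tau(x)=x^2$ and $\tau(x)=x$ in \eqref{eq:t}.

For sufficiency, put $\ell:=t-s\geq0$.
Since $b+c=2s$ and $2s\ell+\ell^2=t^2-s^2=w$,
\[
  (b+\ell)+(c+\ell)=2t,\qquad(b+\ell)^2+(c+\ell)^2=b^2+c^2+2w.
\]
Thus \eqref{eq:pstar} and \eqref{eq:r} are exactly the hypotheses of Lemma~\ref{lem:pairs} for $A=b+\ell$ and $E=c+\ell$.
That lemma, followed by the concavity of $\tau'$, yields
\begin{align}
  \tau(a)+\tau(e)-\tau(b)-\tau(c)
  &\leq\tau(b+\ell)-\tau(b)+\tau(c+\ell)-\tau(c)\label{eq:step1}\\
  &=\int_0^\ell\bigl(\tau'(b+x)+\tau'(c+x)\bigr)\dl x\notag\\
  &\leq2\int_0^\ell\tau'(s+x)\dl x=2\tau(t)-2\tau(s).\label{eq:step2}
\end{align}
This is \eqref{eq:t}.
\end{proof}

\appendix

\section{The inputs in \catk{} spaces}\label{app:catk}

Multiplying the metric by $\sqrt\kappa$, we may assume $\kappa=1$; both \eqref{eq:RC} and \eqref{eq:PC} are homogeneous.
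We keep the notation \eqref{eq:six} and describe the diagonals and the legs by their means and half-differences,
\[
  m:=\tfrac12(a+e),\qquad h:=\tfrac12\abs{a-e},\qquad s:=\tfrac12(b+c),\qquad\delta:=\tfrac12\abs{b-c}.
\]
Then $\rho=m$, and
\begin{align*}
  \tfrac12(a^2+e^2-b^2-c^2)&=(m^2-s^2)+(h^2-\delta^2),\\
  ae-bc&=(m^2-s^2)-(h^2-\delta^2).
\end{align*}
Theorem~\ref{thm:inputs} is therefore equivalent to the single inequality
\begin{equation}\label{eq:goal}
  m^2-s^2+\abs{h^2-\delta^2}\leq C_m\,uv\qquad\text{for }m<\pi.
\end{equation}

\subsection{The triangle inequality}

\begin{lemma}\label{lem:metric}
For four points of any metric space, $d:=\abs{m-s}$ satisfies
\[
  d\leq\min(u,v)\qquad\text{and}\qquad\abs{h^2-\delta^2}\leq(u-d)(v-d).
\]
\end{lemma}

\begin{proof}
For real $x_1,x_2$ we have $\abs{x_1+x_2}+\abs{x_1-x_2}=2\max(\abs{x_1},\abs{x_2})$.
Apply this to $a-c$ and $e-b$, which are at most $u$ in absolute value, and to $a-b$ and $e-c$, which are at most $v$ in absolute value.
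We get
\[
  \abs{(a-e)+(b-c)}\leq2(u-d),\qquad\abs{(a-e)-(b-c)}\leq2(v-d).
\]
The product of the left-hand sides is $4\abs{h^2-\delta^2}$.
\end{proof}

\subsection{Ptolemy's inequality and the antipodal map}

The curvature bound enters through the following standard fact \cite[Definition~II.1.10 and Proposition~II.1.11]{bh}; if the space is not complete, pass to its completion \cite[Corollary~II.3.11]{bh}.

\begin{proposition}[Subembedding]\label{prop:subembedding}
Let $y,z,q,p$ be points of a $\mathrm{CAT}(1)$ space with $b+c+u+v<2\pi$.
Then the unit sphere of $\R^3$, with its intrinsic metric, contains a quadruple $\bar y,\bar z,\bar q,\bar p$ with the same legs $b,c$, the same bases $u,v$, and diagonals $\bar a\geq a$ and $\bar e\geq e$.
\end{proposition}

\begin{lemma}\label{lem:sphere}
For four points of a $\mathrm{CAT}(1)$ space with $b+c+u+v<2\pi$,
\begin{equation}\label{eq:cos}
  2(\cos s-\cos m)+2\abs{\cos h-\cos\delta}\leq uv.
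\end{equation}
\end{lemma}

\begin{proof}
Take $\bar y,\bar z,\bar q,\bar p$ from Proposition~\ref{prop:subembedding}.
Ptolemy's inequality in $\R^3$, applied to $(\bar y,\bar z,\bar q,\bar p)$ and to $(\bar y,\bar z,-\bar p,-\bar q)$, gives
\begin{align*}
  \norm{\bar y-\bar q}\,\norm{\bar z-\bar p}-\norm{\bar y-\bar p}\,\norm{\bar z-\bar q}&\leq\norm{\bar y-\bar z}\,\norm{\bar p-\bar q},\\
  \norm{\bar y+\bar p}\,\norm{\bar z+\bar q}-\norm{\bar y+\bar q}\,\norm{\bar z+\bar p}&\leq\norm{\bar y-\bar z}\,\norm{\bar p-\bar q}.
\end{align*}
The right-hand side is at most $uv$, as chords are no longer than arcs.
Unit vectors at angle $\theta$ have a difference of norm $2\sin\frac\theta2$ and a sum of norm $2\cos\frac\theta2$.
Since $a\leq\bar a\leq\pi$ and $e\leq\bar e\leq\pi$, replacing $\bar a,\bar e$ by $a,e$ does not increase either left-hand side.
Hence
\begin{align}
  4\sin\tfrac a2\sin\tfrac e2-4\sin\tfrac b2\sin\tfrac c2&\leq uv,\label{eq:sines}\\
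  4\cos\tfrac b2\cos\tfrac c2-4\cos\tfrac a2\cos\tfrac e2&\leq uv.\label{eq:cosines}
\end{align}
By the product-to-sum formulas, the left-hand sides are
\[
  2(\cos s-\cos m)\pm2(\cos h-\cos\delta),
\]
with the plus sign in \eqref{eq:sines} and the minus sign in \eqref{eq:cosines}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:sines} is a weak form of the spherical Ptolemy inequality of Valentine \cite{valentine}, which G\'omez and M\'emoli \cite{gm} extended to \catk{} spaces and which is also used in \cite{trapezoid}.
On the sphere, \eqref{eq:cosines} is the same inequality for a different quadruple.
The point is to use the two together, so that both signs of $\cos h-\cos\delta$ are controlled.
\end{remark}

\subsection{The inputs assembled}

\begin{proof}[Proof of Theorem~\ref{thm:inputs}]
We prove \eqref{eq:goal}.
If $m\leq s$, its left-hand side is at most $uv$ by Lemma~\ref{lem:metric}, and $C_m\geq1$.
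So let $s<m<\pi$.

\emph{Small perimeter: $b+c+u+v<2\pi$.}
We have $x\leq C_m\sin x$ on $[0,m]$, and integration gives
\[
  x_2^2-x_1^2\leq2C_m(\cos x_1-\cos x_2)\qquad\text{for }0\leq x_1\leq x_2\leq m.
\]
Apply this to $s$ and $m$, and to $h$ and $\delta$ in increasing order, noting that $h\leq m$ and $\delta\leq s$.
Adding the two results and using Lemma~\ref{lem:sphere} gives \eqref{eq:goal}.

\emph{Large perimeter: $b+c+u+v\geq2\pi$.}
With $d=m-s$ we have
\[
  u+v-d\geq2\pi-2s-d=2\pi-m-s\geq2(\pi-m)\geq2\sin m.
\]
Lemma~\ref{lem:metric} now gives
\[
  uv=(u-d)(v-d)+d(u+v-d)\geq\abs{h^2-\delta^2}+2d\sin m.
\]
Multiplying by $C_m\geq1$, we obtain $C_m\,uv\geq\abs{h^2-\delta^2}+2dm$.
This implies \eqref{eq:goal}, because $2dm\geq d(m+s)=m^2-s^2$.
\end{proof}

\begin{remark}[$C_\rho$ is sharp]\label{rem:sharp}
We use the family of \cite[Section~A.4]{trapezoid}.
Fix $0<\rho<\pi$, and place $y,z,q,p$ on the unit sphere at distance $\rho/2$ from a pole, at longitudes $0,\phi,\pi,\pi+\phi$, where $0<\phi<\pi$.
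Then $a=e=\rho$, $b=c=s$ and $u=v$.
So each of \eqref{eq:RC}, \eqref{eq:PC}, and \eqref{eq:TC} for a nonconstant $\tau\in\cS$, reduces to $\rho^2-s^2\leq Cu^2$.
The four points form a rectangle in $\R^3$, and Pythagoras' theorem for its chords gives $2(\cos s-\cos\rho)=4\sin^2\frac u2$.
As $\phi\searrow0$ we have $u\searrow0$ and $s\nearrow\rho$, so
\[
  \frac{\rho^2-s^2}{u^2}=\frac{\rho^2-s^2}{2(\cos s-\cos\rho)}\cdot\frac{4\sin^2\frac u2}{u^2}\longrightarrow\frac{\rho}{\sin\rho}.
\]
Hence no constant $C<C_\rho$ is admissible in any of the three inequalities.
\end{remark}

\section{The equality case}\label{app:equality}

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
The first assertion is clear.
For the second, \eqref{eq:step1} and \eqref{eq:step2} must both be equalities.
As $\ell>0$ and $\tau'$ is strictly concave, equality in \eqref{eq:step2} forces $b=c$.
Then \eqref{eq:step1} comes from Lemma~\ref{lem:pairs} with $A=E=t$, and equality in it reads $\tau(a)+\tau(e)=2\tau(t)$.

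We may assume $e\leq a$.
Strict concavity of $\tau'$ makes the function in \eqref{eq:ratio} strictly decreasing.
If $a>t$, the first inequality in \eqref{eq:outer} would therefore be strict, contradicting equality.
So $e\leq a\leq t$, and since $\tau$ is strictly increasing, $a=e=t$.
\end{proof}

\end{document}
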